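\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Uk}{\mathcal U^{(k)}}
\newcommand{\UUk}{\mathbb U^{(k)}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bb}{\mathbf b}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}

\begin{document}
\title[Supersets of planar Eulerian orientations]{On supersets of planar Eulerian orientations\\ and positive systems with divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonichon, Bousquet-M\'elou, Dorbec and Pennarun approximated planar Eulerian orientations by two decreasing families of supersets with algebraic generating functions. We prove their conjectures that all these series have a singularity of exponent $3/2$. We also characterize the limits of the growth rates of the supersets. Both limits are at least $12.7$, and hence differ from the growth rate $4\pi$ of Eulerian orientations.

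The main step is a general theorem: the solution of a positive, irreducible, non-linear system of equations with divided differences has singular exponent $3/2$, whatever the number of equations and their order. This was known for one equation. If the system also involves specializations of the unknown series, the possible exponents are exactly $3/2$, $2/3$ and $1/2$.
\end{abstract}
\maketitle

\section{Introduction}

An orientation of a planar map is \emph{Eulerian} if each vertex has as many in-going as out-going edges. In 2016, Bonichon, Bousquet-M\'elou, Dorbec and Pennarun~\cite{BBDP} asked for the number $o_n$ of rooted planar Eulerian orientations with $n$ edges. They built subsets and supersets of these objects, indexed by an integer $k$, proved that all of them have algebraic generating functions, and derived bounds on the growth rate of $o_n$.

The counting problem has since been solved. Following work of Elvey Price and Guttmann~\cite{EG}, Bousquet-M\'elou and Elvey Price~\cite[Thm.~1.2]{BE} proved that
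\begin{equation}\label{exact}
\sum_{n\ge0}o_nt^n=\frac{t-R(t)}{2t^2},\qquad\text{where }\ \Omega(R(t))=t,\quad \Omega(z)=\sum_{n\ge0}\frac1{n+1}\binom{2n}{n}^2z^{n+1},
\end{equation}
and $R(0)=0$. The radius of convergence is $\Omega(1/16)=1/(4\pi)$, and $o_n\sim c\,(4\pi)^n/(n\log n)^2$. Refinements appear in~\cite{BE2}.

This solution does not involve the two families of supersets, denoted by $\Uk$ and $\UUk$, and it leaves open three problems of~\cite{BBDP}. We settle them here.
\begin{enumerate}
\item[(1)] Conjectures~18 and~25 of~\cite{BBDP} predict a singularity of exponent $3/2$ for $\Uk$ and $\UUk$. This was established only for $k=1$. We prove it for all $k$ (Theorem~\ref{thm:sup}).
\item[(2)] Do the growth rates of the sets $\UUk$ converge to that of Eulerian orientations? They do not. We characterize their limit and show that it is at least $12.7$ (Theorem~\ref{thm:lim} and Table~\ref{tab}).
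\item[(3)] Is there a notion of positive irreducible system with divided differences that forces the exponent $3/2$? We give one, and also find all the exponents that occur when specializations of the unknown series are allowed (Theorem~\ref{thm:main}).
\end{enumerate}

\begin{table}[h]
\caption{Growth rates and subexponential factors. Bold entries are proved in this paper. The others come from~\cite{BBDP,BE}.}\label{tab}
\begin{tabular}{|l|c|c|}
\hline
&growth rate&factor\\ \hline
Eulerian orientations&$4\pi=12.566\ldots$&$(n\log n)^{-2}$\\ \hline
$\Uk$ and $\UUk$, any $k$&$\boldsymbol{>12.7}$&$\boldsymbol{n^{-5/2}}$\\
$\mathbb U^{(2)}$&$13.047\ldots$&$\boldsymbol{n^{-5/2}}$\\
$\mathcal U^{(1)}=\mathbb U^{(1)}$&$13.065\ldots$&$n^{-5/2}$\\ \hline
\end{tabular}
\end{table}

The third problem has received much attention. For a \emph{single} non-linear equation, the exponent $3/2$ was obtained by Drmota, Noy and Yu at order one~\cite{DNY}, by Drmota and Hainzl at order two under an extra assumption~\cite{DH}, and by Contat and Curien at any order~\cite{CC}. Banderier and Drmota~\cite{BD} recently treated \emph{linear} systems, whose exponent is $1/2$, and noted that the case of non-linear systems was unsolved.

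Our proof borrows three ideas. As in~\cite{CC}, we exploit a random walk hidden in the equations; lattice paths play a similar role in~\cite{BD}. Like Schaeffer~\cite{S}, we study derivatives of the solution rather than the solution itself. As in the quadratic method~\cite{BJ}, we follow a double root of a discriminant. We combine them into a differential estimate that determines the exponent, and we need no scaling limit.

\medskip
The paper is organized as follows. Section~\ref{sec:def} recalls the construction of the supersets. The general theorem is stated in Section~\ref{sec:sys} and proved in Section~\ref{sec:proof}. We apply it to the supersets in Section~\ref{sec:sup}, let $k$ tend to infinity in Section~\ref{sec:lim}, and end with a few comments in Section~\ref{sec:final}.

\section{Eulerian orientations and their supersets}\label{sec:def}

The constructions of this section are those of~\cite[Secs.~2, 5, 6]{BBDP}.

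\subsection{Definitions}
Maps are planar and rooted at a corner. The \emph{atomic} map has no edge. An \emph{orientation} is a map with even vertex degrees whose edges are oriented. If the root vertex has degree $2d$, the \emph{root word} is the word of length $2d$ on $\{0,1\}$ that lists the directions of the edges around this vertex, starting from the root corner. A word is \emph{balanced} if it has as many $0$'s as $1$'s, and \emph{quasi-balanced} if these two numbers differ by one.

In generating functions, an orientation with $n$ edges has weight $t^nx^d$. The index~$1$ denotes specialization at $x=1$. We set $\xi=x/(x-1)$, so that $x+\cdots+x^d=\xi(x^d-1)$. We denote by $O\equiv O(t,x)$ the generating function of Eulerian orientations. Thus $O_1$ is the series~\eqref{exact}.

\subsection{Standard decomposition}
A \emph{merge} of two orientations glues them at their roots and surrounds the first one with an oriented loop. If their root words are $w$ and $w'$, the new root word is $aw\bar aw'$, with $a\in\{0,1\}$ and $\bar a=1-a$.

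For $1\le i\le d$, the \emph{$i$-split} replaces the root vertex by two vertices joined by a new root edge, the new root vertex keeping the last $2i-1$ edges. The split is \emph{legal} if the last $2i-1$ letters of the root word form a quasi-balanced word. The new edge is then oriented so as to make the new root word balanced. Otherwise it is oriented away from the root.

Merges and legal splits generate each Eulerian orientation exactly once, starting from the atomic map. The set $\Uk$ is obtained by also allowing illegal $i$-splits with $i>k$. In $\Uk$, root words of length at most $2k$ are balanced. The generating function $U$ of $\Uk$ satisfies
\begin{equation}\label{eqU}
U=1+2txU^2+t\xi(U-U_1)-tN.
\end{equation}
Here $N$ counts the forbidden $i$-splits of elements of $\Uk$, with weight $t^nx^i$. It has non-negative coefficients and is a polynomial in $x$.

\subsection{Prime decomposition}
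A non-atomic orientation is \emph{prime} if its root vertex is incident only once to the root face. Every orientation is a concatenation of primes, and root words are concatenated accordingly. A prime is obtained either by surrounding an orientation with an oriented loop, or by splitting a prime and attaching an orientation at the new non-root vertex.

With legal splits only, these rules generate Eulerian orientations. We denote by $V=1-1/O$ the generating function of the prime ones. If illegal $i$-splits of primes are allowed for $i>k$, the rules generate a set $\UUk$, which is contained in $\Uk$ \cite[Prop.~20]{BBDP}. The generating functions $\bar U$ of $\UUk$ and $\bar V$ of its primes satisfy
\begin{equation}\label{eqV}
\bar U=\frac1{1-\bar V},\qquad \bar V=2tx\bar U+t\bar U_1W,\qquad W=\xi(\bar V-\bar V_1)-\bar N,
\end{equation}
where $\bar N$ counts forbidden splits of primes.

We denote by $\tau_k=1/\mu_k$ and $\bar\tau_k=1/\bar\mu_k$ the radii of convergence of $U_1$ and $\bar U_1$. The sequences $\mu_k$ and $\bar\mu_k$ are non-increasing, and $\mu_k\ge\bar\mu_k$.

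\section{Positive systems with divided differences}\label{sec:sys}

\subsection{Definitions and main result}
For $F\in\mathbb R[u][[t]]$, let $\Delta F=(F(t,u)-F(t,0))/u$.

\begin{definition}
A \emph{positive system} of order $r$, in unknown series $F_1,\dots,F_m\in\mathbb R[u][[t]]$ and $Y_1,\dots,Y_{m'}\in\mathbb R[[t]]$, is a system
\begin{equation}\label{system}
F_i=t\,Q_i\big(t,u,(\Delta^sF_j)_{j\le m,\,0\le s\le r},\by\big),\qquad Y_l=t\,\hat Q_l(t,\by),
\end{equation}
where $Q_i$ and $\hat Q_l$ are polynomials with non-negative coefficients, and $\by$ lists the series $Y_l$ and the series $f_{j,p}:=[u^p]F_j$ for $p\le r$. The system is \emph{pure} if $m'=0$ and no $Q_i$ involves~$\by$.
\end{definition}

Such a system has a unique solution. We delete from the equations all monomials that vanish on this solution. The system is \emph{non-linear} if some $Q_i$ has a monomial of degree at least two in the $\Delta^sF_j$. Its \emph{type graph} has vertices $1,\dots,m$, and an arc $j\to i$ when $Q_i$ involves some $\Delta^sF_j$.

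A \emph{state} is a pair $(j,p)$ with $f_{j,p}\neq0$, said to have \emph{type} $j$ and \emph{level} $p$, or an index $l$ with $Y_l\ne0$, said to be \emph{scalar}. Let $S$ be the set of states, and $f_\si$ the series of the state $\si$. Extracting coefficients in~\eqref{system} gives equations
\[
f_\si=t\,\Psi_\si(t,f),\qquad\si\in S,
\]
in which each $\Psi_\si$ is a polynomial. We draw an arc $\si\to\si'$ if $\Psi_{\si'}$ involves $f_\si$, and say that $\si$ \emph{leads to} $\si'$ if there is a directed path from $\si$ to $\si'$. A state is \emph{essential} if infinitely many states lead to it. The series of any other state is defined by a finite polynomial system with no divided difference.

\begin{definition}
A positive system is \emph{irreducible} if its type graph is strongly connected and it has an essential state. If it is not pure, we require in addition that every state lead to every other.
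\end{definition}

A series is \emph{aperiodic} if it is not of the form $t^ag(t^q)$ with $q\ge2$.

\begin{theorem}\label{thm:main}
Consider a positive, irreducible, non-linear system. The series of its essential states have a common radius of convergence $\rho\in(0,\infty)$, and all series $F_j(\rho,u)$ converge for some $u>0$. There is an exponent $\alpha\in\{3/2,2/3,1/2\}$ such that, for each essential state $\si$, as $s=\rho-t$ decreases to $0$,
\[
f_\si(t)=\begin{cases}c_0-c_1s+c_2s^{3/2}(1+o(1))&\text{if }\alpha=3/2,\\ c_0-c_2s^{\alpha}(1+o(1))&\text{otherwise},\end{cases}
\]
for positive constants $c_i$ depending on $\si$. If the system is pure, then $\alpha=3/2$.

If the series of the essential states are aperiodic, then $\rho$ is their only singularity of modulus $\rho$, and $[t^n]f_\si\sim c\,\rho^{-n}n^{-1-\alpha}$ with $c>0$.
\end{theorem}

In particular, $\alpha=3/2$ if and only if $f'_\si$ is bounded on $(0,\rho)$.

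\subsection{Examples}
All three exponents occur. For $\theta\ge0$, consider the equation
\[
F=t\big(1+\theta F(t,0)\big)\big(1+u+F^2+\Delta F\big).
\]
For $\theta=0$ it is pure, and $M(t):=F(t,0)$ has exponent $3/2$ at its radius $z_c$. In general, $F(t,0)=M(z)$ with $t=z/(1+\theta M(z))$. The derivative $dt/dz$ has the sign of $1-\theta(zM'(z)-M(z))$. Let $1/\theta_c=z_cM'(z_c)-M(z_c)$. Local inversion gives $\alpha=3/2$ for $\theta<\theta_c$, then $\alpha=2/3$ for $\theta=\theta_c$, and $\alpha=1/2$ for $\theta>\theta_c$. This mechanism is known from block-weighted maps~\cite{FlS}.

\section{Asymptotic analysis of positive systems}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. We use Perron--Frobenius theory, Pringsheim's theorem, and the following two results.
\begin{itemize}
\item The solution of any polynomial system $F_i=tQ_i(t,u,(\Delta^sF_j)_{j,s})$ over a field of characteristic zero is algebraic. This follows from a theorem of Popescu (see~\cite[Thm.~16]{BBDP}), and is Theorem~1 of~\cite{NY}. Since $f_{j,p}=\Delta^pF_j-u\Delta^{p+1}F_j$, it applies to~\eqref{system}. Hence each $f_\si$ is algebraic.
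\item The logarithm of the spectral radius of a non-negative matrix is a convex function of the logarithms of its non-zero entries~\cite{K}.
\end{itemize}

\subsection{Dependency graphs}
We fix a monomial of some $Q_{i_0}$ that is divisible by a product $\Delta^{s_0}F_{j_0}\cdot\Delta^{s_1}F_{j_1}$, and call it the \emph{branching monomial}. Positivity gives the following coefficientwise inequalities, for some $c>0$, some exponents $a,a'$ and some $s$:
\begin{equation}\label{dom}
f_{\si'}\ge ct^af_\si\ \text{ if $\si$ leads to $\si'$},\qquad F_i\ge ct^au^{a'}\Delta^sF_j\ \text{ if }j\to i.
\end{equation}
Define an $S\times S$ matrix $P(t)$ and an $m\times m$ matrix $A(t,u)$ by
\[
P_{\si'\si}=t\frac{\partial\Psi_{\si'}}{\partial f_\si},\qquad A_{ij}=t\sum_su^{-s}\frac{\partial Q_i}{\partial(\Delta^sF_j)}=\sum_{n\ge-r}a_{ij}^{(n)}(t)\,u^n,
\]
all derivatives being evaluated on the solution. If $a^{(n)}_{ij}\ne0$, we say that there is a \emph{step} from $j$ to $i$ with displacement $n$. For $p>r$, the arcs that leave a state $(j,p)$ are given by the steps, and $P_{(i,p+n),(j,p)}=a^{(n)}_{ij}$.

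\begin{lemma}\label{lem:graph}
Each type has infinitely many states. There are closed walks of steps with positive displacement, and others with negative displacement. All but finitely many states lie in one strongly connected component $C$, and the essential states are those to which $C$ leads.
\end{lemma}

\begin{proof}
The set $S$ is infinite, so the first claim follows from~\eqref{dom}. The branching monomial then gives arbitrarily large steps from $j_0$ to $i_0$, and hence a closed walk of positive displacement. Arbitrarily high states lead to a fixed essential state, by steps of displacement at least $-r$. Along such a path, two record minima of the level have the same type. This gives a closed walk of negative displacement.

The displacements of the closed walks at a given type thus form a semigroup with elements of both signs. This is a group $q\mathbb Z$, which does not depend on the type. Hence a high state $(j,p)$ leads to all high states $(j,p')$ with $p'\equiv p\bmod q$. By the branching monomial, the difference between the levels of two high states of type $j_1$ is the difference between two steps from $j_0$ to $i_0$, so it lies in $q\mathbb Z$. These states therefore lie in one component $C$. Any high state $(j,p)$ leads to $C$, from there to a high state $(j,p')$ with $p'\equiv p$, and so back to $(j,p)$. The last claim follows.
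\end{proof}

Let $B$ consist of the scalar states and the states of level at most $L$, and let $H=S\setminus B$. We take $L$ so large that all states of level above $L-r$ lie in $C$, and that $B\cap C$ contains a state of level above $r$ of each type. Then $H\subset C$, and all arcs leaving a state of $H$ end in $C$. We fix $o\in B\cap C$, and write $b=f_o$ and $\bb=(f_\beta)_{\beta\in B}$.

\subsection{The critical point}
For $t,u>0$, let $\la(t,u)$ be the spectral radius of $A(t,u)$ if all series $F_j(t,u)$ and $Y_l(t)$ converge, and $+\infty$ otherwise. Where it is finite, it is increasing in $t$, and $\log\la$ is convex in $\log u$. We define
\[
\rho=\sup\{t>0:\la(t,u)<1\text{ for some }u>0\}.
\]
We will see in Section~\ref{sec:end} that this is the radius of convergence.

\begin{lemma}\label{lem:crit}
We have $0<\rho<\infty$. For $0<t<\rho$, the equation $\la(t,u)=1$ has a smallest root $X(t)$. It is analytic in $t$, and satisfies
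\[
\kappa(t):=-\la_u(t,X(t))>0,\qquad X'(t)=\la_t(t,X(t))/\kappa(t)>0.
\]
As $t\uparrow\rho$, it tends to a finite limit $u^*$. Moreover $\la(\rho,u^*)=1$, and $\la(\rho,u)>1$ for $u<u^*$.
\end{lemma}

\begin{proof}
For small $t$, the map $f\mapsto t\Psi(t,f)$ is a contraction of the unit ball of $\ell^1(S)$, and $\la(t,1)=O(t)$. Thus $\rho>0$. The closed walks of Lemma~\ref{lem:graph} give $\la(t,u)\ge ct\max(u^\eps,u^{-\eps})$, with $c,\eps>0$, when $t$ is bounded away from~$0$. Hence $\rho<\infty$, and $\la\to\infty$ as $u\to0$. If $t<\rho$, then $\la(t',u)<1$ for some $t'>t$ and some $u$. By convexity, $\la(t,\cdot)-1$ has a unique root in $(0,u)$, and its derivative there is negative. The properties of $X$ follow, and the lower bound on $\la$ shows that $u^*<\infty$.

We claim that all series stay bounded at $(t,X(t))$ as $t\uparrow\rho$. The non-zero entries of $A$ are bounded from below, and their product along any cycle is at most $1$. So they are bounded, and so is every factor $\Delta^sF_j$ of a non-linear monomial. If the system is not pure, the claim follows from~\eqref{dom}. If it is pure, the vector $F=(F_j)$ satisfies $F\le A^{\rm lin}F+O(1)$, where $A^{\rm lin}$ is the contribution to $A$ of the linear monomials. Because of the branching monomial, the spectral radius of $A^{\rm lin}$ stays bounded away from $1$, and the claim follows again.

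By monotone convergence, all series converge at $(\rho,u^*)$, and $\la(\rho,u^*)=1$. Finally, if $u<u^*$, then $u<X(t)$ for some $t<\rho$, and $\la(\rho,u)>\la(t,u)>1$.
\end{proof}

Writing $\Delta^sF_j=u^{-s}(F_j-\sum_{p<s}f_{j,p}u^p)$ turns the equations for the $F_i$ into a finite system
\[
\bz=\Theta(\bz;t,u,\bb),
\]
satisfied by $\bz=F(t,u)$, with $\partial_\bz\Theta=A$. Regard $t$, $u$ and $\bb$ as independent parameters, close to $\rho$, $u^*$ and $\bb(\rho)$.

\begin{lemma}\label{lem:normal}
Near $F(\rho,u^*)$, the solutions of this system are given by
\[
\bz=Z(w;t,u,\bb),\qquad w^2=D(t,u,\bb),
\]
where $Z$ and $D$ are real analytic and $w$ is a local analytic coordinate vanishing at the base point. On these solutions, $1-\la=wE(w;t,u,\bb)$ with $E$ analytic and positive.
\end{lemma}

\begin{proof}
Let $\ell$ and $v$ be positive left and right eigenvectors of $A(\rho,u^*)$. Write $\bz=F(\rho,u^*)+yv+\bz'$ with $\ell\bz'=0$. The matrix $\Id-A(\rho,u^*)$ is invertible on $\ker\ell$. So the projection of the system on $\ker\ell$ along $v$ determines $\bz'$ analytically. One equation remains, namely $K(y;t,u,\bb):=\ell(\bz-\Theta)=0$. At the base point, $K=K_y=0$, and
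\[
K_{yy}=-\ell\,\partial^2_\bz\Theta(v,v)<0
\]
by positivity and non-linearity. The Morse lemma with parameters gives $K=D-w^2$.

By the Schur complement formula, $\det(\Id-A)$ is $K_y$ times a non-vanishing analytic function, and the same is true with $w$ in place of $K_y$. It is also $1-\la$ times such a function, because $\la$ is a simple eigenvalue. Changing $w$ into $-w$ if necessary makes $E$ positive.
\end{proof}

From now on, $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to positive constants as $t\uparrow\rho$. For $t\le\rho$ and $u\le u^*$ close to these values, let $w(t,u)$ be the coordinate of $F(t,u)$. Let
\[
d(t,u)=D(t,u,\bb(t)).
\]
This function is analytic in $u$ on a fixed neighbourhood of $u^*$, and it equals $w(t,u)^2$ for $u\le u^*$. At $u=X(t)$ we have $w=0$, and therefore
\begin{equation}\label{psi}
d=d_u=0,\qquad\psi(t):=d_{uu}(t,X(t))=2w_u^2\asymp\kappa^2.
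\end{equation}
Since $\psi$ is bounded, so is $w_u$. It follows that
\begin{equation}\label{Fu}
\partial_uF_j(t,X(t))=O(1).
\end{equation}

\subsection{A random walk}
Differentiating $f=t\Psi$ gives $f'=Pf'+g$, where $g$ is the partial derivative of $t\Psi$ in $t$. Since $P$ is a multiple of $t$, we can iterate:
\begin{equation}\label{green}
f'=Gg,\qquad f''=G\,(P'f'+g'),\qquad\text{where }G=\sum_{n\ge0}P^n.
\end{equation}
These are identities between series with non-negative coefficients, so they hold for $0<t<\rho$. All entries of $g$ are positive, hence $G$ has finite entries.

Let $t<\rho$ and $u$ be such that $\la(t,u)=1$ and all series converge in a neighbourhood of $(t,u)$. Let $\ell$ be the positive left eigenvector of $A(t,u)$ with sum $1$. Set $h(j,p)=\ell_ju^p$, and $h=1$ on scalar states. For $\si\in H$, the numbers $P_{\si'\si}h(\si')/h(\si)$ sum to $1$ over $\si'$. They define a Markov chain $(\si_n)$, which we stop at the time $T$ when it enters $B$. Let
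\[
\phi=\sum_{\si\in H}h(\si)f'_\si<\infty,\qquad\gamma=P_{HB}f'_B+g_H.
\]
Iterating $f'_H=P_{HH}f'_H+\gamma$ gives
\begin{equation}\label{phi}
\phi=\sum_{\si\in H}h(\si)\,\gamma_\si\,\mathbb E_\si T.
\end{equation}

\begin{lemma}\label{lem:wald}
At any such point $(t,u)$, we have $\la_u<0$. Moreover, for $\si=(j,p)\in H$,
\[
-u\la_u\,\mathbb E_\si T=p+O(1).
\]
When $u=X(t)$ and $t\uparrow\rho$, the error term is uniform in $\si$ and $t$.
\end{lemma}

\begin{proof}
By~\eqref{phi}, each $\mathbb E_\si T$ is finite. Let $\hat p(j,p)=p+u\,\partial_u\log\ell_j$. Applying $u\partial_u$ to $\ell A=\la\ell$ shows that, before time $T$, the increments of $\hat p(\si_n)$ have conditional mean $u\la_u$. Their absolute values have bounded conditional mean. By optional stopping,
\[
\mathbb E_\si\hat p(\si_T)=\hat p(\si)+u\la_u\,\mathbb E_\si T.
\]
Since $\si_T$ lies in the finite set $B$, this gives the formula, and taking $p$ large gives $\la_u<0$. Uniformity follows from~\eqref{Fu}, which bounds $\partial_u\log\ell_j$.
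\end{proof}

In the next proposition, $u=X(t)$.

\begin{prop}\label{prop:est}
We have $f'_\beta\lesssim b'$ for all $\beta\in B$, and
\[
\la_t\asymp\frac{b'}{\kappa},\qquad b''\asymp\frac{b'^3}{\kappa^2}.
\]
For each essential state $\si$, we have $f'_\si\asymp b'$ and $f''_\si\asymp b''$. The entries of $G_{BB}$ are $O(b')$. If the system is pure, then $b'$ is bounded.
\end{prop}

\begin{proof}
\emph{The Green function.} Let $\Gamma=G_{oo}\ge1$. We first show that
\begin{equation}\label{Gest}
G_{\beta\si}\lesssim\Gamma h(\si)\quad(\beta\in B,\ \si\in S),\qquad G_{o\si}\gtrsim\Gamma h(\si)\quad(\si\in C),
\end{equation}
uniformly in $\si$. Note that $G_{\beta\si}$ is the total weight of the paths from $\si$ to $\beta$.

Assume first that $\si\in B$. The lower bound is obtained by prefixing a fixed path from $\si$ to $o$. If the system is not pure, the upper bound is obtained in the same way, from fixed paths from $o$ to $\si$ and from $\beta$ to $o$.

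If the system is pure, the numbers $P_{\si'\si}h(\si')/h(\si)$ define a sub-Markovian chain on the whole of $S$. The mass missing at $(j,p)$ comes from the terms $\Delta^sF_j$ with $s>p$. Start from any state of $B$, and follow steps that reach a closed walk of negative displacement and then repeat it. Levels cannot become negative, so a missing term is met after a bounded number of steps. Hence, after each visit to $B$, the chain dies within a bounded time with probability bounded from below. The expected number of visits to $B$ is thus bounded. This proves the upper bound, and also that $\Gamma$ is bounded.

For $\si\in H$, the chain enters $B$ almost surely, and does so in $C$. So~\eqref{Gest} follows from
\[
G_{\beta\si}=h(\si)\sum_{\beta'\in B}\mathbb P_\si(\si_T=\beta')\,\frac{G_{\beta\beta'}}{h(\beta')}.
\]

\emph{First derivatives.} Since $\sum_\si h(\si)g_\si$ is bounded and $g_o\gtrsim1$, Equations~\eqref{green} and~\eqref{Gest} give $f'_\beta\lesssim\Gamma\asymp b'$.

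For each type, the generating function in $u$ of $g$, or of a column of $P$ indexed by $B$, is a polynomial in $t$, $u$, $\bb$ and the $\Delta^sF_j$. Hence~\eqref{Fu} gives $\sum_{(j,p)\in H}p\,h(j,p)\gamma_{j,p}\lesssim b'$. By~\eqref{phi} and Lemma~\ref{lem:wald}, $\phi\lesssim b'/\kappa$. Conversely, the branching monomial gives arcs from a state of $B\cap C$ to arbitrarily high states $\si$. Fix one that is high enough to have $\mathbb E_\si T\gtrsim1/\kappa$. By~\eqref{dom}, $\gamma_\si\gtrsim b'$. Therefore
\[
\phi\asymp b'/\kappa.
\]

Let $\phi_j$ be the contribution of type $j$ to $\phi$. By~\eqref{dom}, $\phi_i\gtrsim b'$ for all $i$, and $\phi_i+b'\gtrsim\phi_j$ when $j\to i$. So $\phi_j\asymp\phi$ for all $j$. The entries of $\partial_tA$ are thus $O(\phi)$, and the entry $(i_0,j_0)$ is $\gtrsim\phi$. Hence $\la_t\asymp\phi$.

\emph{Second derivatives.} The sum $\sum_\si h(\si)(P'f'+g')_\si$ consists of finitely many products. In each of them, at most two factors are derivatives $\partial_t\Delta^sF_j$ or $f'_\beta$, and the other factors are bounded. So this sum is $O(\phi^2)$. Now differentiate the two distinguished factors of the branching monomial, and keep only the states of $H$ in each. This contributes $\gtrsim\phi_{j_0}\phi_{j_1}\asymp\phi^2$, and the contribution is supported by $C$. By~\eqref{green} and~\eqref{Gest},
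\[
f''_\beta\lesssim\Gamma\phi^2\asymp b''\qquad(\beta\in B).
\]
This gives $b''\asymp b'^3/\kappa^2$. Finally, an essential state lies in $B$ or in $C$, and $o$ leads to it. Its derivatives are thus comparable to those of $b$, by~\eqref{dom}.
\end{proof}

\subsection{The discriminant at the critical point}
Let $\nu$ be the order of vanishing of $d(\rho,\cdot)$ at $u^*$. By~\eqref{psi} we have $\nu\ge2$. By Lemmas~\ref{lem:crit} and~\ref{lem:normal}, $\nu$ is finite and
\begin{equation}\label{order}
\la(\rho,u)-1\sim c\,(u^*-u)^{\nu/2}\qquad\text{as }u\uparrow u^*,\quad\text{with }c>0.
\end{equation}

\begin{prop}\label{prop:nu}
One of the following holds:
\begin{itemize}
\item $\nu=2$, $\kappa\asymp1$, and $\la(\rho,u)<1$ for some $u>u^*$;
\item $\nu=3$ and $\kappa^4\asymp b(\rho)-b(t)$.
\end{itemize}
\end{prop}

\begin{proof}
Write $u=e^\theta$ and take $t=\rho$, with $u<u^*$ close to $u^*$. The function $\log\la$ is convex in the $\log A_{ij}$, and its partial derivatives are bounded from below by a positive constant. Each $\log A_{ij}$ is convex in $\theta$, its second derivative being the variance of the displacement under the weights $a^{(n)}_{ij}u^n$. For the entry $(i_0,j_0)$, which has several terms, this variance is bounded from below. Hence $\partial_\theta^2\log\la\ge c>0$. Since $\la>1$ to the left of $u^*$, this gives $\la-1\ge c'(u^*-u)^2$ with $c'>0$. So $\nu\le4$.

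If $\nu$ is even, then $w(\rho,\cdot)$, and hence $F(\rho,\cdot)$, extends analytically at $u^*$. By Pringsheim's theorem, $F(\rho,u)$ converges beyond $u^*$, and~\eqref{order} holds on both sides of $u^*$. If $\nu=2$, this gives $\la(\rho,u)<1$ just after $u^*$, and~\eqref{psi} gives $\kappa\asymp1$. If $\nu=4$, it gives $u_1>u^*$ with $1<\la(\rho,u_1)<\infty$. For $t<\rho$ close to $\rho$, we then have $\la(t,u^*)<1<\la(t,u_1)$. So there is a point of $(u^*,u_1)$ where $\la=1$ and $\la_u\ge0$. This contradicts Lemma~\ref{lem:wald}.

Finally, let $\nu=3$. Then $\psi\to0$, and $d_{uuu}(t,X(t))$ has a negative limit. We have
\[
\psi'=d_{uut}+d_{uuu}X'.
\]
By Proposition~\ref{prop:est}, the first term is $O(b')$, while $X'=\la_t/\kappa\asymp b'/\psi$. Therefore $-\psi\psi'\asymp b'$. Integrating from $t$ to $\rho$ gives $\psi^2\asymp b(\rho)-b(t)$, and we conclude with~\eqref{psi}.
\end{proof}

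\subsection{End of the proof}\label{sec:end}
We need a criterion for analytic continuation. Let
\[
J=P_{BB}+\sum_{n\ge0}P_{BH}P_{HH}^nP_{HB},\qquad\text{so that}\qquad G_{BB}=\sum_{n\ge0}J^n.
\]
The entries of the finite matrix $J$ are series in $t$ with non-negative coefficients. For $t<\rho$, its spectral radius is less than $1$. If $b'$ is bounded, then so is $G_{BB}$, and the spectral radius of $J(\rho)$ is also less than $1$. Otherwise the system is not pure, so $J$ is irreducible, and $J(\rho)$ is finite with spectral radius at most $1$.

\begin{lemma}\label{lem:ift}
Let $|t_0|=\rho$ and $\la(\rho,u)<\infty$. Assume that the matrices $J(t_0)$ and $\tilde A=\big(\sum_n|a_{ij}^{(n)}(t_0)|u^n\big)_{i,j}$ have spectral radius less than $1$. Then the series $f_\si(t)$ and $F_j(t,u)$ extend analytically at $t_0$.
\end{lemma}

\begin{proof}
Choose a positive vector $\tilde\ell$ with $\tilde\ell\tilde A<\tilde\ell$. Consider the space $\ell^1(S)$ with weights $\tilde\ell_ju^p$, and weight $1$ on scalar states. On this Banach space, $t\Psi$ is a continuous polynomial map, with differential $P(t_0)$ at $f(t_0)$. The block $P_{HH}(t_0)$ has norm less than $1$, and the Schur complement of $\Id-P_{HH}(t_0)$ in $\Id-P(t_0)$ is $\Id-J(t_0)$. So $\Id-P(t_0)$ is invertible. The implicit function theorem gives an analytic solution near $t_0$. It continues $f$, since $f$ is continuous on the closed disc of radius $\rho$, with values in this space.
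\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The series $b$ is algebraic and finite at $\rho$. So it has a Puiseux expansion in $s=\rho-t$, which can be differentiated termwise.

Assume first that $b'$ is bounded, which is the case for pure systems. Suppose that $\nu=2$, and take $u$ with $\la(\rho,u)<1$. Lemma~\ref{lem:ift} applies with $t_0=\rho$. By Pringsheim's theorem, $\la(t,u)<1$ for some $t>\rho$, which contradicts the definition of $\rho$. Thus $\nu=3$. Since $b(\rho)-b(t)\asymp s$, Propositions~\ref{prop:est} and~\ref{prop:nu} give $b''\asymp s^{-1/2}$. The expansion of $b''$ therefore starts with a positive multiple of $s^{-1/2}$, and integrating twice gives the case $\alpha=3/2$.

If $b'$ is unbounded, then $b(\rho)-b(t)\sim cs^\alpha$ with $0<\alpha<1$. The estimate $b''\asymp b'^3/\kappa^2$ gives
\[
\alpha-2=3(\alpha-1)\quad\text{if }\nu=2,\qquad\alpha-2=3(\alpha-1)-\alpha/2\quad\text{if }\nu=3.
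\]
So $\alpha=1/2$ or $\alpha=2/3$. In all cases $b$ is singular at $\rho$. By Proposition~\ref{prop:est}, the series of all essential states behave in the same way. Convergence at $(\rho,u^*)$ was proved in Lemma~\ref{lem:crit}.

Assume now aperiodicity, and let $|t_0|=\rho$ with $t_0\neq\rho$. By the branching monomial, some $a^{(n)}_{i_0j_0}$ dominates coefficientwise a series $ct^af_\si$ with $\si\in C$. It is thus aperiodic, and its modulus at $t_0$ is smaller than its value at $\rho$. Hence $\tilde A$, taken at $u=u^*$, has spectral radius less than $1$. The same is true of $J(t_0)$. This is clear if it is true of $J(\rho)$. Otherwise all states lead to one another, so an arc with aperiodic weight lies on a path from $B$ to $B$. Then the irreducible matrix $J$ has an aperiodic entry, and we argue as for $\tilde A$. By Lemma~\ref{lem:ift}, $t_0$ is not singular. The estimate of the coefficients follows by singularity analysis~\cite[Thm.~VII.8]{FS}.
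\end{proof}

\section{Asymptotic analysis for supersets of Eulerian orientations}\label{sec:sup}

\begin{theorem}\label{thm:sup}
For every $k\ge1$, the generating function $U_1$ of $\Uk$ has a unique dominant singularity $\tau_k=1/\mu_k$, and as $t\uparrow\tau_k$,
\[
U_1(t)=c_0-c_1(1-\mu_kt)+c_2(1-\mu_kt)^{3/2}(1+o(1)),\qquad c_2>0.
\]
The number of elements of $\Uk$ with $n$ edges is asymptotic to $c\,\mu_k^nn^{-5/2}$, for some $c>0$. The same statements hold for $\UUk$, with $\bar\mu_k$ in place of $\mu_k$.
\end{theorem}

The systems written in~\cite{BBDP} are not positive. We first replace them by positive systems, which are not pure, and then rule out the exponents $1/2$ and $2/3$.

\subsection{Positive systems for the supersets}
A non-atomic orientation is \emph{short} if $d\le k$, and \emph{long} otherwise. Its \emph{class} records whether it is short or long, and the last $\min(2d,2k)$ letters of its root word. In the case of $\UUk$, it also records whether the orientation is prime.

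For each non-empty short class $l$, let $Y_l(t)$ count its elements by edges. For each non-empty long class $j$, let $F_j(t,u)$ count its elements with weight $t^nx^{d-k-1}$, where $x=1+u$. The edge generating function of the superset is then
\begin{equation}\label{total}
1+\sum_lY_l+\sum_jf_{j,0}.
\end{equation}

\begin{prop}\label{prop:pos}
For both $\Uk$ and $\UUk$, these series satisfy a positive, irreducible, non-linear system, and all states have aperiodic series.
\end{prop}

\begin{proof}
\emph{Positivity.} The class produced by a merge, a concatenation or the addition of a loop is determined by the classes of the arguments and the direction of the loop, if any. The weight of the result is the product of their series, of a non-negative power of $x=1+u$, and of $t$ if an edge is added.

For $i\le k$, the class determines whether the $i$-split is legal, and it determines the resulting short class. Such splits thus contribute terms $tY_l$ and $tf_{j,0}$. For $i>k$, the $i$-split is always allowed, and preserves the class. Since $1+x+\cdots+x^p=x^p+(x^p-1)/u$, these splits contribute $t(F_j+\Delta F_j)$.

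This gives a system of the form~\eqref{system} for $\Uk$. For $\UUk$, each split carries an additional factor~\eqref{total}. We obtain the form~\eqref{system} by writing a non-atomic orientation as the concatenation of an arbitrary orientation and a last prime, and decomposing this prime. Both systems are non-linear, as both arguments of a merge or a concatenation can be long. Each long class contains orientations with arbitrarily large $d$, so all pairs $(j,p)$ are states. Let $Y_{01}$ and $Y_{10}$ be the series of the two classes with $d=1$.

\emph{Irreducibility for $\Uk$.} A merge whose second argument is long has the class of this argument. So the type graph is complete, and the states of $Y_{01}$ and $Y_{10}$ lead to every $(j,p)$. The term $\Delta F_j$ gives arcs $(j,p)\to(j,p-1)$. The $1$-split is always legal, so it gives an arc from each $(j,0)$ and each scalar state to the state of $Y_{01}$ or $Y_{10}$. Finally, the root word $w$ of a short orientation is a suffix of the root word of a long one, obtained by a merge. A legal split of the latter has root word $w$. Hence each scalar state is reached from some $(j,0)$.

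\emph{Irreducibility for $\UUk$.} Fix a long orientation $O_0$. Appending primes one at a time, we see that its class leads in the type graph to the class of $O_0O'$, for any $O'$. This covers all long non-prime classes. A long prime arises, through splits with $i>k$, from a loop around an orientation $O'$ with $d\ge k$. It therefore has the class of a loop around $O_0O'$. So the type graph is strongly connected.

Every state $(j,p)$ leads to a state of level $0$: add a loop, and then use the terms $\Delta F$ of prime classes. Conversely, applying the maximal split to the last prime of an orientation preserves its class and its root degree. So each $\Psi_\si$ contains a non-zero multiple of~\eqref{total}. Hence the scalar states and the states of level $0$ lead to all states.

\emph{Aperiodicity.} The coefficients of $t$ and $t^2$ in $Y_{01}$ are positive, and~\eqref{dom} applies.
\end{proof}

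\subsection{The derivative is bounded}
For a series $F(t,x)$ and $x>1$, define
\[
\La_F(t,x)=4txF+t\xi,\qquad\bar\La_F(t,x)=2txF^2+t\xi F_1.
\]

\begin{lemma}\label{lem:kernel}
There exist $x_k>1$ and $\bar x_k>1$ such that $\La_U(\tau_k,x_k)=1$ and $\bar\La_{\bar U}(\bar\tau_k,\bar x_k)=1$.
\end{lemma}

\begin{proof}
Take $t=\tau_k$, and let $x_k$ be the radius of convergence of $U$ in $x$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:pos}, $x_k>1$. Since $U\ge1+2txU^2$, we have $1\le U\le1/(2tx)$ wherever $U$ converges. So $x_k$ and $U(t,x_k)$ are finite. The derivative of the right-hand side of~\eqref{eqU} with respect to $U$ is $\La_U$. If it were not $1$ at $x_k$, the implicit function theorem would contradict Pringsheim's theorem.

The argument for $\bar U$ is the same. The inequality $1>\bar V\ge2tx\bar U$ bounds $\bar U$, and the derivative of the right-hand side of the equation for $\bar V$ with respect to $\bar V$ is $\bar\La_{\bar U}$.
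\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
By Theorem~\ref{thm:main}, Proposition~\ref{prop:pos} and~\eqref{total}, it suffices to prove that $\partial_tU_1$ and $\partial_t\bar U_1$ stay bounded up to their radii of convergence.

Take $x=x_k$ and $t<\tau_k$, so that $\La_U<1$. Differentiating~\eqref{eqU} gives
\[
(1-\La_U)\,\partial_tU+t\,\partial_tN+t\xi\,\partial_tU_1=\frac{U-1}t.
\]
All terms on the left are non-negative. Hence $\partial_tU_1\le(U-1)/(t^2\xi)$, which stays bounded as $t\uparrow\tau_k$.

Now take $x=\bar x_k$ and $t<\bar\tau_k$. Differentiating~\eqref{eqV}, and using $\partial_t\bar V_1=\partial_t\bar U_1/\bar U_1^2$, gives
\[
(1-\bar\La_{\bar U})\,\partial_t\bar V+t\bar U_1\,\partial_t\bar N+t\Big(\frac\xi{\bar U_1}-W\Big)\partial_t\bar U_1=\frac{\bar V}t.
\]
Since $W\le\xi(\bar V-\bar V_1)=\xi/\bar U_1-\xi/\bar U$, the factor in parentheses is at least $\xi/\bar U$. Hence $\partial_t\bar U_1\le(\bar U-1)/(t^2\xi)$, which is again bounded.
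\end{proof}

\section{The limits of the growth rates}\label{sec:lim}

The limits are determined by the series $O(t,x)$ of genuine Eulerian orientations. Let
\begin{align*}
\tau_\infty&=\sup\{t>0:\La_O(t,x)\le1\text{ for some }x>1\},\\
\bar\tau_\infty&=\sup\{t>0:\bar\La_O(t,x)\le1\text{ for some }x>1\}.
\end{align*}

\begin{theorem}\label{thm:lim}
As $k\to\infty$, we have $\mu_k\to1/\tau_\infty$ and $\bar\mu_k\to1/\bar\tau_\infty$. Moreover, for all $k$,
\[
\mu_k\ge\bar\mu_k>12.7>4\pi.
\]
\end{theorem}

\subsection{Convergence}
Since $O\le\bar U\le U$, Lemma~\ref{lem:kernel} gives
\begin{equation}\label{upper}
\La_O(\tau_k,x_k)\le1,\qquad\bar\La_O(\bar\tau_k,\bar x_k)\le1.
\end{equation}
Thus $\tau_k\le\tau_\infty$ and $\bar\tau_k\le\bar\tau_\infty$.

Conversely, fix $t<\tau_\infty$, and $x>1$ such that $\La_O(t,x)<1$. Let $E_n$ be the total weight at $(t,x)$ of the non-Eulerian elements of $\Uk$ with at most $n$ edges. Such an element comes from a merge with a non-Eulerian argument, from a split of a non-Eulerian orientation, or from an illegal split of an Eulerian orientation with $d>k$. Writing $O^{>k}$ for the part of $O$ with $d>k$, we get $E_0=0$ and
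\[
E_{n+1}\le\La_OE_n+2txE_n^2+t\xi O^{>k}.
\]
Choose $\eta>0$ with $\La_O\eta+2tx\eta^2<\eta$. As $k\to\infty$, the last term above tends to $0$. So for large $k$ we have $E_n\le\eta$ for all $n$. Then $U(t,x)$ converges, and $\tau_k\ge t$.

Now fix $t<\bar\tau_\infty$, and $x>1$ such that $\bar\La_O(t,x)<1$. Let $E_n$ be the weight of the non-Eulerian \emph{primes} of $\UUk$ with at most $n$ edges. Assume that $OE_n<1$, and set $Z=1/(1-V-E_n)=O/(1-OE_n)$. A non-Eulerian prime is built in one of four ways:
\begin{itemize}
\item a loop around a non-Eulerian orientation;
\item a split of an Eulerian prime, with a non-Eulerian attachment;
\item a split of a non-Eulerian prime, with any attachment;
\item an illegal split of an Eulerian prime with $d>k$, with an Eulerian attachment.
\end{itemize}
Hence
\[
E_{n+1}\le2tx(Z-O)+t\xi(Z_1-O_1)(V-V_1)+t\xi Z_1(E_n-E_{n,1})+t\xi O_1V^{>k}.
\]
We have $Z_1-O_1=Z_1O_1E_{n,1}$ and $O_1(V-V_1)\le1$. So the second term is at most $t\xi Z_1E_{n,1}$, and is absorbed by the third. Using $Z-O=ZOE_n$ and $Z_1\le O_1/(1-OE_n)$, we obtain
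\[
E_{n+1}\le\frac{\bar\La_OE_n}{1-OE_n}+t\xi O_1V^{>k}.
\]
As before, for small $\eta$ and large $k$, we have $E_n\le\eta<1/O$ for all $n$. Then $\bar U(t,x)$ converges, and $\bar\tau_k\ge t$. This proves the first part of Theorem~\ref{thm:lim}.

\subsection{An explicit bound}
By~\eqref{upper} and monotonicity in $t$, the second part follows from the next proposition.

\begin{prop}
For $t=1/12.7$, we have $\bar\La_O(t,x)>1$ for all $x>1$.
\end{prop}

\begin{proof}
We first estimate $O_1$. The inequality $\binom{2n}n^2\le16^n/(\pi n)$ gives, for $0<\eps<1$,
\[
\frac1{4\pi}-\Omega\Big(\frac{1-\eps}{16}\Big)\le\frac\eps{16}+\frac1{16\pi}\sum_{n\ge1}\frac{1-(1-\eps)^{n+1}}{n(n+1)}=\frac\eps{16}\Big(1+\frac{1-\log\eps}\pi\Big).
\]
For $\eps=1/240$, the right-hand side is less than $0.0008$, which is less than $1/(4\pi)-t$. So $R(t)\le239/3840$, and~\eqref{exact} gives $O_1\ge1.33$. Also, $O_1$ is at most its value at $1/(4\pi)$, which is $2\pi-\pi^2/2<1.35$.

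Let $a=tO_1$. The maximal split of an Eulerian prime is legal and preserves $d$. So the prime decomposition gives
\[
(1-a)V-2txO=\Sigma(x),
\]
where $\Sigma$ counts the primes obtained from the other legal splits. This series has non-negative coefficients and is a multiple of $x$. Hence $\Sigma(x)\ge x\Sigma(1)$ for $x>1$, where
\[
\Sigma(1)=1+t-\frac1{O_1}-3tO_1.
\]
This expression is increasing in $O_1$ on $[1.33,1.35]$. Therefore
\[
2t>0.1574,\qquad a>0.1047,\qquad\Sigma(1)>0.0126.
\]

Suppose that $\bar\La_O(t,x)\le1$ for some $x>1$. Write $y=O(t,x)>1$ and $z=1/x$. Since $V=1-1/y$, the inequality $\Sigma(x)\ge x\Sigma(1)$ and our assumption give respectively
\begin{gather}
0.1574\,y^2+0.0126\,y\le0.8953\,(y-1)z,\label{in1}\\
0.1574\,\frac{y^2}z+\frac{0.1047}{1-z}\le1.\label{in2}
\end{gather}
Insert in~\eqref{in2} the tangent bounds $y^2/z\ge4y-4z$ and $1/(1-z)\ge9.2-21.16(1-z)$. This yields $z\le1.4202-0.397\,y$. Then~\eqref{in1} implies
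\[
0.5128\,y^2-1.6144\,y+1.2715\le0.
\]
This is impossible, since $1.6144^2<2.607<4\cdot0.5128\cdot1.2715$.
\end{proof}

\section{Final comments}\label{sec:final}

The gap with $4\pi$ can be explained as follows. In a superset, every split that keeps a large root degree is allowed, whatever the value of $k$. This is why the term $t\xi$ appears in Lemma~\ref{lem:kernel} with no correction for illegal splits. Increasing $k$ only brings the series $U$ closer to $O$ in this condition.

We do not have closed forms for $\tau_\infty$ and $\bar\tau_\infty$. Our bound and the value of $\bar\mu_2$ found in~\cite{BBDP} place $1/\bar\tau_\infty$ between $12.7$ and $13.05$. An exact value would follow from an expression of $O(t,x)$, that is, from a refinement of~\eqref{exact} by the root degree.

Finally, Theorem~\ref{thm:main} requires irreducibility. It would be interesting to know which exponents arise from reducible positive systems with divided differences.

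\end{document}
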